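\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\disp}{\leq_{\mathrm{disp}}}
\newcommand{\st}{\leq_{\mathrm{st}}}

\title{Appointment sequencing beyond two patients\\ and the smallest-variance-first rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent\textbf{Abstract:}
We study the order in which patients with random service times should be seen when appointment times are chosen optimally. The usual advice is to see them in order of increasing variance, but its exact optimality has been open beyond two patients, even for exponential service times. We prove it for three patients, whatever the cost of idle time, assuming only that service times are ranked in the dispersive order. This covers every location--scale family. The result is sharp: it fails for four patients, and it fails under the convex order. For sessions of any length, we prove that the rule is exactly optimal when service times are exponential, or gamma with a common shape of at least one, and their scales are close. The proof compares an optimal session with steady-state queues, and also shows that with identical log-concave service times, no optimal slot is longer than the optimal steady-state slot.
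\end{quote}

\section{Introduction}

Many expensive services are delivered by appointment. Outpatient clinics\footnote{E.g.\ Bailey, 1952; Cayirli \& Veral, 2003.} and operating rooms\footnote{E.g.\ Weiss, 1990; Denton, Viapiano, \& Vogl, 2007; Gupta, 2007.} are the leading examples. A scheduler must decide in what order patients are seen and how much time each is allotted. The second decision is a convex program. The first is poorly understood, and the survey of Ahmadi-Javid, Jalali and Klassen (2017) counts it among the field's main open problems.

The standard recommendation is \emph{smallest variance first} (SVF): since an overrun early in the day delays everyone who follows, unpredictable patients should come late. In this paper, we ask when this rule is exactly optimal.

The model is the classical one. A doctor sees $n$ punctual patients with independent service times. The cost of a session is the patients' expected total waiting time plus $\beta>0$ times the doctor's expected idle time. The scheduler chooses both the order and the appointment times.

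For $n=2$, SVF is optimal for exponential and uniform service times (Weiss, 1990), and more generally under a convex ordering (Gupta, 2007). Wang (1999) proposed the same order for any number of exponential patients, and the computations of de Kemp, Mandjes and Olver (2021) support it. But as Jafarnia-Jahromi and Jain (2020) and de Kemp et al.\ report, proofs of optimality have stopped at two patients. The exact results available for larger $n$ concern other models: slots equal to mean service times (Kong, Lee, Teo, \& Zheng, 2016), slots chosen one at a time with no regard for later patients (Kemper, Klaassen, \& Mandjes, 2014), or worst-case dependence between service times (Mak, Rong, \& Zhang, 2015). In the classical model, de Kemp et al.\ bound the approximation ratio of SVF, and show by example that a convex ordering does not always make it optimal.

Our first result is an exchange principle (Theorem~\ref{thm:exchange}). In a session of any length, if the first and the second-to-last patients are ranked in the dispersive order, then the less dispersed of the two should go first. Nothing is assumed about the other patients. It follows that SVF is optimal for three dispersively ranked patients, for every $\beta$ (Theorem~\ref{thm:three}). This settles the three-patient problem for all location--scale families at once.

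We then turn to longer sessions. Theorem~\ref{thm:steady} concerns identical patients with a log-concave service density. It says that at each point of an optimal session, the patient's wait, the doctor's idle time and the marginal cost of delay are all smaller than in the steady-state queue that has the same probability of waiting. We deduce that the marginal cost of variability falls strictly from each position to the next, for a class of distributions that includes the exponential and the Erlang. Hence for every $n$ and $\beta$, SVF is the optimal order for patients from such a family whose scales are sufficiently close (Theorem~\ref{thm:similar}).

Each of the main hypotheses is needed (Proposition~\ref{prop:necessity}). With three patients, the convex order cannot replace the dispersive order. Under the dispersive order, SVF can fail for every $n\geq4$. And with five patients it can fail within a single scale family, however close the scales.

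We do not prove that SVF is optimal for $n\geq4$ exponential patients with arbitrary means. That conjecture remains open, as does the case of exactly four patients from a general scale family.

Section~\ref{sec:setting} sets up the model. Section~\ref{sec:three} treats three patients, section~\ref{sec:identical} identical patients, and section~\ref{sec:similar} similar patients. The counterexamples are in section~\ref{sec:necessity}. Standard definitions and the longer proofs are collected in the appendix.

\section{Setting}\label{sec:setting}

Fix an order, and let $B_k$ be the service time of the patient in position $k\in\{1,\dots,n\}$. Service times are independent and nonnegative, with finite means. A \emph{schedule} is a vector $x\in\R_+^{n-1}$, where the \emph{slot} $x_k$ is the time between appointments $k$ and $k+1$. Patient $k$ waits for $W_k$, and the doctor is idle for $I_k$ before seeing her, where $W_1=0$ and
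\[
Y_{k+1}=W_k+B_k-x_k,\qquad W_{k+1}=\max\{Y_{k+1},0\},\qquad I_{k+1}=\max\{-Y_{k+1},0\}.
\]
The cost of the schedule, and the cost of the order, are
\[
C(x)=\sum_{k=2}^n\E[W_k+\beta I_k]\qquad\text{and}\qquad V(B_1,\dots,B_n)=\min_x C(x).
\]
An order is \emph{optimal} if it minimizes $V$. Note that $V$ does not depend on $B_n$. We write $K=1+\beta$ and $\E[X;A]=\E[X\one_A]$, and use ``increasing'' and ``decreasing'' in the weak sense.

\subsection{Variability assumptions}

Let $A$ and $A'$ have quantile functions $Q$ and $Q'$. We say that $A$ is \emph{less dispersed} than $A'$, written $A\disp A'$, if $Q'-Q$ is increasing. In that case the centered quantile functions cross at most once, so $A-\E A$ is smaller than $A'-\E A'$ in the convex order. Thus when patients are dispersively ranked, SVF sees them from least to most dispersed.

\begin{example}
Every location--scale family is dispersively ranked: $a+mB\disp a'+m'B$ whenever $0\leq m\leq m'$. This includes exponential and uniform service times, and gamma, Weibull or lognormal ones with a common shape parameter. Furthermore, $A\disp A+\xi$ whenever $A$ has a log-concave density and $\xi$ is independent of $A$ (Shaked \& Shanthikumar, 2007, section 3.B).
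\end{example}

\subsection{Shadow prices}

We use the linear-programming dual of the waiting-time recursion, which is familiar from Denton and Gupta (2003), Kong, Lee, Teo and Zheng (2013) and Mak et al.\ (2015). Let $L=\sum_{k=2}^nW_k+\beta W_n$. Since $B_k-x_k=W_{k+1}-I_{k+1}-W_k$, we have
\begin{equation}\label{eq:cost}
C(x)=\E L+\beta\sum_{k<n}(x_k-\E B_k).
\end{equation}
Let $P$ be the set of $f\in\R^{n-1}$ such that $0\leq f_k\leq1+f_{k+1}$ for each $k<n$, with the convention $f_n=\beta$. Summation by parts gives
\begin{equation}\label{eq:slack}
L-\sum_{k<n}f_k(B_k-x_k)=\sum_{k<n}\bigl[f_kI_{k+1}+(1+f_{k+1}-f_k)W_{k+1}\bigr]\geq0
\quad\text{for }f\in P.
\end{equation}
Equality holds exactly if $f$ is \emph{tight:} $f_k=0$ when $Y_{k+1}<0$, and $f_k=1+f_{k+1}$ when $Y_{k+1}>0$. A tight $f$ always exists, so $L$ is a convex, Lipschitz function of $(B_k-x_k)_{k<n}$. The tight $f_k$ is the realized marginal cost of an overrun by patient $k$.

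A \emph{price vector} is a random element $f$ of $P$, jointly distributed with the service times in any way, such that $\E f_k=\beta$ for every $k$.

\begin{lemma}\label{lem:dual}
The minimum of $C$ over all of $\R^{n-1}$ is attained in $\R_+^{n-1}$. Every price vector $f$ satisfies
\[
V(B_1,\dots,B_n)\geq\sum_{k<n}\Cov(f_k,B_k),
\]
and equality holds for some price vector that is a function of the service times.
\end{lemma}

The proof is in appendix~\ref{app:dual}. By the first part, adding a constant to a service time does not change $V$, since the slot can absorb it. Examples may therefore use service times that take bounded negative values.

\section{Three patients}\label{sec:three}

We begin with a comparison that is valid in sessions of any length.

\begin{theorem}[exchange]\label{thm:exchange}
Let $n\geq3$, and suppose that $A\disp A'$. Whatever the service times of the other patients,
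\[
V(A,B_2,\dots,B_{n-2},A',B_n)\leq V(A',B_2,\dots,B_{n-2},A,B_n).
\]
\end{theorem}

The reason is as follows. At an optimal schedule, an overrun has expected marginal cost $\beta$ in every position. Positions differ in how heavily this cost is concentrated on long services. In position $n-1$ the marginal cost never exceeds $K$, which limits its concentration. In position $1$, the marginal cost of a service that overruns is at least $K$ on average. So dispersion is more expensive in position $1$.

\begin{proof}
Consider the left-hand order. Write each service time as its quantile function evaluated at $U_k$, where $U_1,\dots,U_n$ are independent and uniform on $(0,1)$. In particular, $A=Q(U_1)$ and $A'=Q'(U_{n-1})$. Let $f$ be a price vector that attains equality in Lemma~\ref{lem:dual}.

Let $Z=\E[f_2\mid U_1]$. Using $U_1$ and an independent randomization to break ties, construct a uniform variable $U$ such that $Z$ is an increasing function of $U$. Then $U$ is independent of $(U_2,\dots,U_n)$, and $\E[f_2\mid U]=Z$. Define
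\[
\lambda(v)=\E[1+f_2;U>v]=\E[1+Z;U>v]\quad\text{for }v\in[0,1].
\]
Among events of probability $1-v$, the event $\{U>v\}$ carries the largest integral of $Z$. Since $f_1\leq1+f_2$, $\E Z=\beta$ and $f_{n-1}\leq K$, it follows that
\begin{align*}
\lambda(v)&\geq\E[1+Z;U_1>v]\geq\E[f_1;U_1>v]\\
\text{and}\quad\lambda(v)&\geq K(1-v)\geq\E[f_{n-1};U_{n-1}>v].
\end{align*}
The function $\lambda$ decreases continuously from $K$ to $0$. Choose $u$ with $\lambda(u)=\beta$, and let $\widehat f_1=(1+f_2)\one_{\{U>u\}}$. Then $\E\widehat f_1=\beta$, and for both $k=1$ and $k=n-1$,
\[
\E[\widehat f_1;U>v]=\min\{\beta,\lambda(v)\}\geq\E[f_k;U_k>v]\quad\text{for every }v.
\]
Integrating over $v$ shows that for every increasing and integrable $\phi:(0,1)\to\R$,
\begin{equation}\label{eq:cov}
\Cov(\widehat f_1,\phi(U))\geq\Cov(f_k,\phi(U_k))\quad\text{for }k\in\{1,n-1\}.
\end{equation}

Now realize the right-hand order by giving the first patient the service time $Q'(U)$ and patient $n-1$ the service time $Q(U_{n-1})$, leaving the others unchanged. These service times are independent, and $(\widehat f_1,f_2,\dots,f_{n-1})$ is a price vector. Applying \eqref{eq:cov} with $(k,\phi)=(1,Q)$ and with $(k,\phi)=(n-1,Q'-Q)$ yields
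\begin{multline*}
\Cov(\widehat f_1,Q'(U))+\Cov(f_{n-1},Q(U_{n-1}))\\
\geq\Cov(f_1,Q(U_1))+\Cov(f_{n-1},Q'(U_{n-1})).
\end{multline*}
Add $\sum_{1<k<n-1}\Cov(f_k,B_k)$ to both sides. The smaller side becomes the cost of the order with $A$ first. By Lemma~\ref{lem:dual}, the larger side is at most the cost of the order with $A'$ first.
\end{proof}

With three patients, the first two positions are the only ones whose service times affect the cost, so Theorem~\ref{thm:exchange} determines the whole order.

\begin{theorem}[three patients]\label{thm:three}
If $B_1\disp B_2\disp B_3$, then the order $(B_1,B_2,B_3)$ is optimal, for every $\beta>0$.
\end{theorem}

\begin{proof}
Since $L$ is convex in each service time and constants do not affect $V$, replacing a service time by a less dispersed one cannot raise $V$. The last service time does not enter $V$. Thus any order is weakly improved by exchanging $B_3$ with whichever patient is last. Finally, $V(B_1,B_2,B_3)\leq V(B_2,B_1,B_3)$ by Theorem~\ref{thm:exchange}.
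\end{proof}

Neither theorem requires densities, symmetry, or any formula for the optimal schedule.

\section{Identical patients}\label{sec:identical}

To rank the middle positions of a longer session, we need to know more about optimal schedules. In this section, all service times are distributed as $B$, which has mean $\mu$ and a log-concave density that is strictly positive on $(0,\infty)$. Inside an expectation, $B$ denotes a fresh independent copy. Fix an optimal schedule $x$.

\subsection{Optimality conditions}

Define functions on $\R$ by $\psi_n\equiv\beta$ and, working backward,
\[
h_k(w)=\one_{\{w\geq0\}}\bigl[1+\psi_k(w)\bigr],\qquad\psi_{k-1}(w)=\E h_k(w+B-x_{k-1}).
\]
These functions are bounded and increasing. The number $h_k(w)$ is the expected marginal cost of delaying patient $k$ when she is already waiting for $w$.

Since $B$ has a density, the tight vector $f$ is almost surely unique, and backward induction gives $\E[f_k\mid B_1,\dots,B_k]=h_{k+1}(Y_{k+1})$. So $C$ is differentiable, with $\partial C/\partial x_k=\beta-\E h_{k+1}(Y_{k+1})$. By Lemma~\ref{lem:dual}, these derivatives vanish at $x$. Thus $\E\psi_k(W_k)=\beta$ for every $k$. Writing $\pi_k=\PP(W_k=0)$, we obtain for $k\geq2$ that
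\[
\beta=\E h_k(Y_k)=\E h_k(W_k)-\pi_kh_k(0)=1+\beta-\pi_kh_k(0),
\]
or in other words
\begin{equation}\label{eq:foc}
\pi_kh_k(0)=1\quad\text{for }k=2,\dots,n.
\end{equation}
We have $h_k(0)>1$ because $B$ is unbounded, so $\pi_k\in(0,1)$ for $k\geq2$.

\subsection{Comparison with the steady state}

Consider an endless session in which every slot has length $c>\mu$. Let $W^c$ be its stationary waiting time, let $Y^c=W^c+B-c$, and let $I^c=\max\{-Y^c,0\}$. Let $h^c(w)$ be the expected number of steps that a random walk with increments $B-c$, started at $w$, takes to become negative. Then
\begin{equation}\label{eq:hc}
h^c(w)=\one_{\{w\geq0\}}\bigl[1+\E h^c(w+B-c)\bigr].
\end{equation}
The probability $\pi(c)=\PP(W^c=0)$ rises continuously and strictly from $0$ to $1$ as $c$ ranges over $(\mu,\infty)$, and
\begin{equation}\label{eq:focc}
\pi(c)h^c(0)=1.
\end{equation}
(See appendix~\ref{app:steady}.) Thus \emph{every} constant slot length satisfies the optimality condition \eqref{eq:foc}, which makes the steady states a natural family of benchmarks. For $k\geq2$, let $c_k$ be the slot length with $\pi(c_k)=\pi_k$. Let $c_1=\infty$.

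\begin{theorem}[steady-state comparison]\label{thm:steady}
The optimal schedule satisfies $x_k\leq\min\{c_k,c_{k+1}\}$ for every $k<n$. Furthermore, for every $k\geq2$,
\[
W_k\st W^{c_k},\qquad I_k\st I^{c_k}\qquad\text{and}\qquad h_k\leq h^{c_k}.
\]
\end{theorem}

The proof (appendix~\ref{app:comparison}) counts crossings. Waiting-time distributions evolve forward in $k$, and the functions $h_k$ evolve backward. Log-concavity ensures that each crosses the suitable translates of its steady-state counterpart at most once, provided the first claim is not violated. The two recursions are linked by \eqref{eq:foc} and \eqref{eq:focc}, and this link rules out a smallest violation.

\subsection{Application to slot lengths}

Constant slots are common in practice, and are asymptotically optimal in long sessions (Zhou, Ding, Huh, \& Wan, 2021). Their long-run cost per patient is the convex function $J(c)=\E W^c+\beta(c-\mu)$, which diverges at both ends of $(\mu,\infty)$. Let $c^*$ be its largest minimizer.

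\begin{corollary}
In a session of any length, every optimal slot satisfies $x_k\leq c^*$.
\end{corollary}

\begin{proof}
We may assume that $c=x_k$ exceeds $\mu$. Both $W^c$ and $h^c$ decrease with $c$, so Theorem~\ref{thm:steady} gives $W_k\st W^c$ and $h_{k+1}\leq h^c$. Hence
\[
\beta=\E h_{k+1}(W_k+B-c)\leq\E h^c(Y^c)=\beta-J'(c),
\]
where the last equality is shown in appendix~\ref{app:steady}. So $J'(c)\leq0$, whence $c\leq c^*$.
\end{proof}

\section{Similar patients}\label{sec:similar}

We now let patients differ in scale. Call $B$ \emph{regular} if it satisfies the assumptions of section~\ref{sec:identical} and there is an independent variable $M$, with a strictly positive and decreasing density $\kappa$ on $(0,\infty)$, such that
\begin{equation}\label{eq:sizebias}
\E[B\phi(B)]=\mu\,\E\phi(B+M)\quad\text{for every bounded measurable }\phi.
\end{equation}
This last requirement is a form of self-decomposability (see Steutel \& van Harn, 2004).

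\begin{example}
A gamma variable with shape at least one is regular, with $M$ exponential: size-biasing raises the shape by one. In particular, exponential and Erlang variables are regular. A sum of independent regular variables is regular, since convolution preserves log-concavity and \eqref{eq:sizebias} holds with a mixture of the summands' variables $M$.
\end{example}

\begin{theorem}[similar patients]\label{thm:similar}
Let $B$ be regular. For every $n$ and $\beta$, there is an $\varepsilon>0$ with the following property. If the patients' service times are distributed as $a_i+m_iB$, where $0<\max_im_i\leq(1+\varepsilon)\min_im_i$, then an order is optimal if and only if it is an SVF order.
\end{theorem}

The proof gives no explicit value of $\varepsilon$. It shows that when patients are identical, the marginal cost of scale falls strictly along the session. Convexity then compares SVF with all other orders simultaneously.

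\begin{proof}
The constants $a_i$ may be dropped. Let $v(m)$ be the cost of the order that has scale $m_k>0$ in position $k$. By \eqref{eq:cost} and \eqref{eq:slack}, the cost of a schedule is jointly convex and positively homogeneous in $(x,m)$. It is differentiable because $B$ has a density. Thus $v$ is convex and positively homogeneous. It is touched from above at each point by a differentiable function (hold the optimal $x$ fixed), so it is continuously differentiable.

Adopt the notation of section~\ref{sec:identical} at $m=(1,\dots,1)$, and let $\gamma_k=\E\psi_k(W_k+M)$. For $k<n$, the envelope argument just given and \eqref{eq:sizebias} yield
\[
\frac{\partial v}{\partial m_k}=\E\bigl[B\,h_{k+1}(W_k+B-x_k)\bigr]-\beta\mu=\mu(\gamma_k-\beta).
\]
The outer equality holds also for $k=n$, where both sides are zero. We claim that $\gamma_{k-1}>\gamma_k$ for $k=2,\dots,n$.

By definition, $\gamma_{k-1}=\E h_k(Y_k+M)$ and $\gamma_k=\E h_k(W_k+M)-1$. Either $Y_k=W_k$ and $I_k=0$, or else $W_k=0$ and $Y_k=-I_k$. Since $h_k$ vanishes on $(-\infty,0)$, it follows that
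\begin{equation}\label{eq:gap}
\gamma_{k-1}-\gamma_k=1-\int_0^\infty h_k(u)\,\E\bigl[\kappa(u)-\kappa(u+I_k)\bigr]\,du.
\end{equation}
Let $c=c_k$. By \eqref{eq:hc}, we have $\E h^c(Y^c+M)=\E h^c(W^c+M)-1$. Both sides are finite, because $h^c$ grows at most linearly and $W^c$ and $M$ have finite means.\footnote{For $M$, apply \eqref{eq:sizebias} to truncations of $\phi(b)=b$, and use $\E B^2<\infty$.} As $\max\{Y^c,0\}$ is distributed as $W^c$, the computation that gave \eqref{eq:gap} now gives
\begin{equation}\label{eq:gapc}
1=\int_0^\infty h^c(u)\,\E\bigl[\kappa(u)-\kappa(u+I^c)\bigr]\,du.
\end{equation}
Because $\kappa$ is decreasing, $\kappa(u)-\kappa(u+i)$ is nonnegative and increasing in $i\geq0$. We have $I_k\st I^c$ by Theorem~\ref{thm:steady}, so \eqref{eq:gap} and \eqref{eq:gapc} imply
\[
\gamma_{k-1}-\gamma_k\geq\int_0^\infty\bigl[h^c(u)-h_k(u)\bigr]\,\E\bigl[\kappa(u)-\kappa(u+I^c)\bigr]\,du.
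\]
By Theorem~\ref{thm:steady} again, $h^c\geq h_k$. Since $h_k$ is bounded and $h^c$ increases without bound, $h^c-h_k\geq1$ on some half-line $[R,\infty)$ with $R>0$. The integral is therefore at least $\PP(R<M\leq R+I^c)>0$, which proves the claim.

By continuity and homogeneity, there is an $\varepsilon>0$ such that the entries of $\nabla v(m)$ are strictly decreasing whenever $\max_im_i\leq(1+\varepsilon)\min_im_i$. Let such an $m$ be arranged in increasing order, and let $m'\neq m$ be any rearrangement of it. Convexity and the rearrangement inequality give
\[
v(m')\geq v(m)+\nabla v(m)\cdot(m'-m)>v(m).\qedhere
\]
\end{proof}

\section{Necessity of the assumptions}\label{sec:necessity}

It is known that SVF can fail, both with mean-based slots (Kong et al., 2016) and with optimal slots (de Kemp et al., 2021). The next result shows that it fails just outside the scope of Theorems~\ref{thm:three} and~\ref{thm:similar}.

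\begin{proposition}\label{prop:necessity}
SVF is strictly suboptimal in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item for some $\beta$ and some three patients ranked in the convex order;
\item for each $n\geq4$, for some $\beta$ and some $n$ patients ranked in the dispersive order;
\item for some $\beta$ and some two-point variable $B$, for any five patients with service times distributed as $m_iB$, where the $m_i\in[0.95,1.05]$ are distinct.
\end{enumerate}
\end{proposition}

By Theorem~\ref{thm:three} and part (b), the dispersive order guarantees the optimality of SVF if and only if $n\leq3$. Part (c) shows that regularity cannot be deleted from Theorem~\ref{thm:similar}. We prove (a) here, and the other parts in appendix~\ref{app:necessity}.

\begin{proof}[Proof of (a)]
Let $\beta=1$. Let $A$ be uniform on $\{-2,-1,1,2\}$, let $A'$ equal $-2,0,2$ with probabilities $\frac38,\frac14,\frac38$, and let $A''$ be uniform on $\{-2,2\}$. Each is a mean-preserving spread of the one before.

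Under the order $(A',A,A'')$ and the schedule $x=(0,1)$, we have $\E W_2=\frac34$ and $\E W_3=\frac58\cdot\frac14+\frac38\cdot\frac54=\frac58$. By \eqref{eq:cost}, the cost is $\frac34+2\cdot\frac58+1=3$.

For the SVF order $(A,A',A'')$, let $f_2=2$ if $A'=2$ or if $A'=0<A$, and $f_2=0$ otherwise. Let $f_1=1+f_2$ if $A=2$, let $f_1=\frac79(1+f_2)$ if $A=1$, and let $f_1=0$ otherwise. Given either positive value of $A$, the mean of $1+f_2$ is $\frac94$. Hence $\E f_1=\frac9{16}+\frac7{16}=1=\E f_2$, so $f$ is a price vector. By Lemma~\ref{lem:dual},
\[
V(A,A',A'')\geq\E[f_1A]+\E[f_2A']=\tfrac{25}{16}+\tfrac32>3.\qedhere
\]
\end{proof}

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Standard definitions}\label{app:defs}

We write $X\st X'$ if $\E\phi(X)\leq\E\phi(X')$ for every increasing $\phi$ for which the expectations exist. The \emph{convex order} is defined in the same way, with convex $\phi$.

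Let $\mathcal S$ be the set of measurable $\phi:\R\to\R$ that are \emph{single-crossing from above,} meaning that there are no $w<w'$ with $\phi(w)<0<\phi(w')$. This set contains all nonpositive functions and is closed under translation. It has two further closure properties:
\begin{enumerate}[label=(S\arabic*)]
\item If a function is nonnegative on $(-\infty,0)$ and agrees with a member of $\mathcal S$ on $[0,\infty)$, then it belongs to $\mathcal S$.
\item If $\phi\in\mathcal S$ grows at most linearly and $X$ has a log-concave density $b$, then $w\mapsto\E\phi(w+X)$ belongs to $\mathcal S$.
\end{enumerate}
The first is immediate. The second is the classical variation-diminishing property (see Karlin, 1968). To verify it, let $p(w)$ and $q(w)$ be the expectations of the positive and negative parts of $\phi(w+X)$. Log-concavity gives $b(u-w)b(u'-w')\geq b(u-w')b(u'-w)$ for $u<u'$ and $w<w'$. Since $\phi(u)>0>\phi(u')$ forces $u<u'$, integrating yields $p(w)q(w')\geq p(w')q(w)$. This rules out having both $p(w)<q(w)$ and $p(w')>q(w')$.

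\subsection{Proof of Lemma~\ref{lem:dual}}\label{app:dual}

Suppose that $x_k<0$. Raise $x_k$ to zero and, if $k<n-1$, lower $x_{k+1}$ by the same amount. This reduces $W_{k+1}$ and changes no other waiting or idle time. Doing so for $k=1,\dots,n-1$ in turn produces a weakly cheaper schedule in $\R_+^{n-1}$. On that set, $C$ is continuous and, by \eqref{eq:cost}, coercive. So the minimum is attained.

Taking expectations in \eqref{eq:slack} and using \eqref{eq:cost} gives $C(x)\geq\sum_{k<n}\Cov(f_k,B_k)$ for every $x$ and every price vector $f$.

For the last claim, let $\mathcal K$ be the set of pairs $(y,z)=\bigl(\E f,\sum_{k<n}\E[(f_k-\beta)B_k]\bigr)$ obtained as $f$ ranges over the measurable $P$-valued functions of the service times. These functions form a convex and weak$^*$ compact subset of $L^\infty$, and the service times are integrable, so $\mathcal K$ is convex and compact. Since a tight vector can be chosen measurably,
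\[
C(x)=\max_{(y,z)\in\mathcal K}\Bigl[z+\sum_{k<n}(\beta-y_k)x_k\Bigr].
\]
By the minimax theorem, the infimum over $x\in\R^{n-1}$ may be exchanged with the maximum. The inner infimum is then $-\infty$ unless $y_k=\beta$ for all $k$. So $V=z$ for some $(y,z)\in\mathcal K$ with $y=(\beta,\dots,\beta)$.\qed

\subsection{Facts about the steady state}\label{app:steady}

The following facts are standard (see Asmussen, 2003); we recall why they hold. Let $S_j$ be the sum of $j$ independent copies of $B$, and let $c>\mu$. Then $W^c$ is distributed as $\max_{j\geq0}(S_j-jc)$. Its distribution function $F^c$ satisfies
\begin{equation}\label{eq:Fc}
F^c(w)=\one_{\{w\geq0\}}\,\E F^c(w+c-B).
\end{equation}
For $w\geq0$,
\[
F^c(w)=\PP\Bigl(\sup_{j\geq1}\frac{S_j-w}{j}\leq c\Bigr),\qquad
h^c(w)=\sum_{j\geq0}\PP(w+S_i\geq ic\text{ for all }i\leq j).
\]
Thus $F^c$ increases with $c$, while $h^c$ decreases with $c$ and increases without bound in $w$. A log-concave $B$ has an exponential moment, so $\PP(w+S_j\geq jc)\leq e^{\theta w}r^j$ for all $w\in\R$, for some $\theta>0$ and $r<1$. Hence $h^c(w)=O(1+w)$ and $\E W^c<\infty$.

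Both $F^c(w)$ and $h^c(w)$ are continuous in $c$. For $h^c$, use dominated convergence. For $F^c$, note that a supremum exceeding $\mu$ is almost surely attained, so it has no atoms above $\mu$. When $w=0$, the supremum is almost surely finite and greater than $\mu$, so $\pi(c)$ has limits $0$ and $1$. Since $W^c+B$ has a strictly positive density on $(0,\infty)$,
\begin{equation}\label{eq:strict}
\E F^c(t-B)>\E F^c(c-B)=\pi(c)\quad\text{for every }t>c.
\end{equation}
In particular, $\pi(t)\geq\E F^c(t-B)>\pi(c)$.

Reversing the order of the first $j$ increments shows that the $j$th term of $h^c(0)$ is the probability that the walk $S_i-ic$ is at its running maximum at time $j$. The number of such times is geometric with mean $1/\pi(c)$, which gives \eqref{eq:focc}.

Finally, let $T$ be the almost surely unique maximizer of $S_j-jc$, so that $J'(c)=\beta-\E T$. In the stationary queue, $\PP(T\geq j)$ is the probability that $j$ given consecutive patients all wait. The sum of these probabilities over $j\geq1$ is the expected length of the run of waiting patients that starts from a given patient, which is $\E h^c(Y^c)$. So $J'(c)=\beta-\E h^c(Y^c)$.

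\subsection{Proof of Theorem~\ref{thm:steady}}\label{app:comparison}

Comparing a solution with the translates of a stationary profile by counting crossings is a device that goes back to Kolmogorov, Petrovsky and Piskunov (1937). We apply it in both directions of time. Let $F_k$ be the distribution function of $W_k$, so that
\begin{equation}\label{eq:Fk}
F_1(w)=\one_{\{w\geq0\}}\qquad\text{and}\qquad F_{k+1}(w)=\one_{\{w\geq0\}}\,\E F_k(w+x_k-B).
\end{equation}
Call $c>\mu$ \emph{safe} if $\min\{c_k,c_{k+1}\}>c$ for every $k<n$ such that $x_k>c$.

\begin{claim}\label{claim:forward}
Let $c$ be safe. For every $k$ and every $d\geq0$, the function $F^c(\cdot+d)-F_k$ belongs to $\mathcal S$. If $c_k>c$, then $F_k\geq F^c$.
\end{claim}

\begin{proof}
For each $k$, the first assertion implies the second. For if $c_k>c$, then $F^c-F_k$ vanishes on $(-\infty,0)$ and equals $\pi(c)-\pi_k<0$ at zero, so it is nonpositive if it belongs to $\mathcal S$.

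We prove the first assertion by induction. When $k=1$, the function is nonnegative on $(-\infty,0)$ and nonpositive on $[0,\infty)$. Suppose that the claim holds for some $k<n$. Fix $d\geq0$, and let $d'=d+c-x_k$ and $\phi=F^c(\cdot+d')-F_k$. If $d'\geq0$, then $\phi\in\mathcal S$ by hypothesis. If $d'<0$, then $x_k>c$, so $c_k>c$ by safety, so $\phi\leq F^c-F_k\leq0$ and again $\phi\in\mathcal S$. By \eqref{eq:Fc} and \eqref{eq:Fk},
\[
F^c(w+d)-F_{k+1}(w)=\E\phi(w+x_k-B)\quad\text{for }w\geq0.
\]
The left-hand side is nonnegative for $w<0$. So it belongs to $\mathcal S$ by (S2) and (S1).
\end{proof}

\begin{claim}\label{claim:backward}
Let $c$ be safe. For every $k\geq2$ and every $d\geq0$, the function $h_k(\cdot+d)-h^c$ belongs to $\mathcal S$. If $c_k>c$, then $h_k\leq h^c$.
\end{claim}

\begin{proof}
If $c_k>c$, then $h_k(0)=1/\pi_k<1/\pi(c)=h^c(0)$ by \eqref{eq:foc} and \eqref{eq:focc}. So the first assertion implies the second, as before.

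We use backward induction. When $k=n$, the function is nonnegative on $(-\infty,0)$ and equals the decreasing function $K-h^c$ on $[0,\infty)$. Suppose that the claim holds for $k+1$. Fix $d\geq0$, and let $d'=d+c-x_k$ and $\phi=h_{k+1}(\cdot+d')-h^c$. If $d'\geq0$, then $\phi\in\mathcal S$ by hypothesis. If $d'<0$, then $x_k>c$, so $c_{k+1}>c$ by safety, so $\phi\leq h_{k+1}-h^c\leq0$. By \eqref{eq:hc},
\[
h_k(w+d)-h^c(w)=\E\phi(w+B-c)\quad\text{for }w\geq0.
\]
The left-hand side is nonnegative for $w<0$, so (S2) and (S1) apply once more.
\end{proof}

Suppose toward a contradiction that $x_k>\min\{c_k,c_{k+1}\}$ for some $k<n$. Among such $k$, choose one for which $c=\min\{c_k,c_{k+1}\}$ is least. Every $c'\in(\mu,c)$ is then safe, since an index $j$ with $x_j>c'\geq\min\{c_j,c_{j+1}\}$ would contradict the choice of $k$. The claims give $F_k\geq F^{c'}$ and $h_{k+1}\leq h^{c'}$. Letting $c'\uparrow c$, we obtain $F_k\geq F^c$ and $h_{k+1}\leq h^c$. If $c=c_{k+1}$, then \eqref{eq:strict} gives
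\[
\pi_{k+1}=\E F_k(x_k-B)\geq\E F^c(x_k-B)>\pi(c)=\pi_{k+1},
\]
which is absurd. If instead $c=c_k$, then $k\geq2$ and
\[
h_k(0)\leq1+\E h^c(B-x_k)<1+\E h^c(B-c)=h^c(0),
\]
where the strict inequality holds because $\PP(c\leq B<x_k)>0$. This is also absurd, as both ends equal $1/\pi_k$ by \eqref{eq:foc} and \eqref{eq:focc}.

Hence $x_k\leq\min\{c_k,c_{k+1}\}$ for all $k<n$, and so every $c>\mu$ is safe. Fix $k\geq2$. Letting $c\uparrow c_k$ in the claims yields $W_k\st W^{c_k}$ and $h_k\leq h^{c_k}$.

It remains to compare idle times. Let $c>c_k$. Then $c\geq x_{k-1}$, so the function $\phi=F^c(\cdot+c-x_{k-1})-F_{k-1}$ belongs to $\mathcal S$ by Claim~\ref{claim:forward}. By (S2), so does
\[
y\mapsto\E\phi(y+x_{k-1}-B)=\PP(Y^c\leq y)-\PP(Y_k\leq y).
\]
This function equals $\pi(c)-\pi_k>0$ at zero, so it is nonnegative on $(-\infty,0)$. Letting $c\downarrow c_k$ shows that $\PP(Y_k\leq y)\leq\PP(Y^{c_k}\leq y)$ for all $y<0$. That is, $I_k\st I^{c_k}$.\qed

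\subsection{Proof of Proposition~\ref{prop:necessity}(b) and (c)}\label{app:necessity}

\emph{Part (b).} Patients with constant service times are less dispersed than all others, and placing them first leaves the cost of the remaining order unchanged. So it suffices to treat $n=4$.

Let $\beta=\frac7{20}$. Let $A$ equal $0,2,3$ with probabilities $\frac34,\frac14-\rho,\rho$, where $\rho\geq0$ is small. Obtain $A'$ from $A$ by moving half of the mass at $0$ to $-1$. Then $A\disp A'$. Let $C_\rho$ be the cost function of the SVF order $(A,A,A',A')$, and let $x^*=(0,2,2)$. We first show that $x^*$ minimizes $C_\rho$ for small $\rho$.

Take $\rho=0$. Given $s\in[0,1]^3$, define $f$ as follows, with each entry equal to zero in the cases not listed:
\begin{align*}
f_3&=K&&\text{if }B_3=2,& f_3&=s_3&&\text{if }(B_1,B_2,B_3)=(2,2,0),\\
f_2&=1+f_3&&\text{if }B_2=2,& f_2&=s_2&&\text{if }(B_1,B_2)=(2,0),\\
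f_1&=1+f_2&&\text{if }B_1=2,& f_1&=s_1&&\text{if }B_1=0.
\end{align*}
This vector lies in $P$ and is tight at $x^*$. So by \eqref{eq:cost} and \eqref{eq:slack},
\[
C_0(x)\geq C_0(x^*)+\sum_{k=1}^3(\beta-\E f_k)(x_k-x_k^*)\quad\text{for every }x.
\]
Writing $(\ell_1,\ell_2,\ell_3)=(\frac34s_1,\frac3{16}s_2,\frac3{128}s_3)$, we have
\begin{gather*}
\E f_3=\tfrac K4+\ell_3,\qquad\E f_2=\tfrac14+\tfrac K{16}+\ell_2+\ell_3,\\
\E f_1=\tfrac5{16}+\tfrac K{64}+\ell_1+\ell_2+\ell_3.
\end{gather*}
All three equal $\beta$ at $\ell=(\frac1{1280},\frac1{320},\frac1{80})$, which corresponds to an interior $s$. As $s$ varies, $\E f$ therefore covers a neighborhood of $(\beta,\beta,\beta)$. Hence $C_0(x)\geq C_0(x^*)+\eta\lVert x-x^*\rVert$ for some $\eta>0$ and all $x$. The difference $C_\rho-C_0$ is Lipschitz with constant $O(\rho)$, so $x^*$ also minimizes $C_\rho$ for small $\rho>0$. Fix such a $\rho$.

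It remains to show that $(A,A',A,A')$ is cheaper than SVF at $x^*$. The second term of \eqref{eq:cost} is the same for both orders, so we compare $\E L$. Start from three copies of $A$. Each order is obtained by lowering one service time from $0$ to $-1$ on an event of probability $\frac38$.

Lowering $B_2$ matters only if $B_1=3$. It then reduces $W_3$ by one, and also reduces $W_4$ by one if $B_3\geq2$. So $\E L$ falls by $\frac38\rho(1+\frac K4)$. Lowering $B_3$ matters only if $B_1+B_2\geq5$, which has probability at most $\frac\rho2$, and then reduces $W_4$ by one. So $\E L$ falls by at most $\frac38\rho\frac K2$. Since $K<4$, the first reduction is strictly larger.

\medskip
\emph{Part (c).} Let $B$ equal $1$ with probability $p$ and $0$ otherwise, and let $\beta=\frac32p$. Let $v_p(m)$ be the cost of an order whose first four scales are $m\in[0.9,1.1]^4$. For $x\in\R_+^4$, define
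\[
G(x,m)=\tfrac32\sum_{k=1}^4x_k+\sum_{1\leq k\leq l\leq4}\max\{m_k-x_k-\dots-x_l,0\}.
\]
Keep the four terms with $k=l$, keep half of each of the terms $(k,l)=(1,2)$ and $(3,4)$, and bound each maximum below by its first argument. The slots cancel, leaving
\[
G(x,m)\geq g\cdot m,\qquad\text{where }g=(\tfrac32,1,\tfrac32,1).
\]
Equality holds at $\bar x=(\frac14,m_1-\frac14,m_3-\frac14,\frac14)$.

If patient $k$ is the only one of the first four with a positive service time, then total waiting is $\sum_{l\geq k}\max\{m_k-x_k-\dots-x_l,0\}$. Each such event has probability $p(1-p)^3$, and two or more positive service times occur with probability $O(p^2)$. So \eqref{eq:cost} gives $C(x)\geq p(1-p)^3G(x,m)-O(p^2)$ for all $x\in\R_+^4$, and $C(\bar x)\leq pG(\bar x,m)+O(p^2)$. Thus
\[
v_p(m)/p=g\cdot m+O(p)\quad\text{uniformly on }[0.9,1.1]^4.
\]
The function $v_p/p$ is convex. Taking steps of $\pm0.05$ in each coordinate shows that all of its subgradients at points of $[0.95,1.05]^4$ are within $O(p)$ of $g$. Fix $p$ so small that every such subgradient $\sigma$ has $\sigma_3>\sigma_2$. Let $m$ list the first four scales in SVF order, let $m'$ exchange the second and third, and let $\sigma$ be a subgradient at $m'$. Then
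\[
v_p(m)-v_p(m')\geq p(\sigma_3-\sigma_2)(m_3-m_2)>0,
\]
so SVF is not optimal.\qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Ahmadi-Javid, A., Jalali, Z., \& Klassen, K. J. (2017). Outpatient appointment systems in healthcare: A review of optimization studies. \emph{European Journal of Operational Research, 258}, 3--34.
\item Asmussen, S. (2003). \emph{Applied probability and queues} (2nd ed.). Springer.
\item Bailey, N. T. J. (1952). A study of queues and appointment systems in hospital out-patient departments, with special reference to waiting-times. \emph{Journal of the Royal Statistical Society B, 14}, 185--199.
\item Cayirli, T., \& Veral, E. (2003). Outpatient scheduling in health care: A review of literature. \emph{Production and Operations Management, 12}, 519--549.
\item de Kemp, M. A., Mandjes, M., \& Olver, N. (2021). Performance of the smallest-variance-first rule in appointment sequencing. \emph{Operations Research, 69}, 1909--1935.
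\item Denton, B., \& Gupta, D. (2003). A sequential bounding approach for optimal appointment scheduling. \emph{IIE Transactions, 35}, 1003--1016.
\item Denton, B., Viapiano, J., \& Vogl, A. (2007). Optimization of surgery sequencing and scheduling decisions under uncertainty. \emph{Health Care Management Science, 10}, 13--24.
\item Gupta, D. (2007). Surgical suites' operations management. \emph{Production and Operations Management, 16}, 689--700.
\item Jafarnia-Jahromi, M., \& Jain, R. (2020). Non-indexability of the stochastic appointment scheduling problem. \emph{Automatica, 118}. arXiv:1708.06398.
\item Karlin, S. (1968). \emph{Total positivity.} Stanford University Press.
\item Kemper, B., Klaassen, C. A. J., \& Mandjes, M. (2014). Optimized appointment scheduling. \emph{European Journal of Operational Research, 239}, 243--255.
\item Kolmogorov, A. N., Petrovsky, I. G., \& Piskunov, N. S. (1937). A study of the diffusion equation with increase in the amount of substance, and its application to a biological problem. \emph{Bulletin of Moscow University, Mathematics and Mechanics, 1}(6), 1--25.
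\item Kong, Q., Lee, C.-Y., Teo, C.-P., \& Zheng, Z. (2013). Scheduling arrivals to a stochastic service delivery system using copositive cones. \emph{Operations Research, 61}, 711--726.
\item Kong, Q., Lee, C.-Y., Teo, C.-P., \& Zheng, Z. (2016). Appointment sequencing: Why the smallest-variance-first rule may not be optimal. \emph{European Journal of Operational Research, 255}, 809--821.
\item Mak, H.-Y., Rong, Y., \& Zhang, J. (2015). Appointment scheduling with limited distributional information. \emph{Management Science, 61}, 316--334.
\item Shaked, M., \& Shanthikumar, J. G. (2007). \emph{Stochastic orders.} Springer.
\item Steutel, F. W., \& van Harn, K. (2004). \emph{Infinite divisibility of probability distributions on the real line.} Marcel Dekker.
\item Wang, P. P. (1999). Sequencing and scheduling $N$ customers for a stochastic server. \emph{European Journal of Operational Research, 119}, 729--738.
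\item Weiss, E. N. (1990). Models for determining estimated start times and case orderings in hospital operating rooms. \emph{IIE Transactions, 22}, 143--150.
\item Zhou, S., Ding, Y., Huh, W. T., \& Wan, G. (2021). Constant job-allowance policies for appointment scheduling: Performance bounds and numerical analysis. \emph{Production and Operations Management, 30}, 2211--2231.
\end{list}

\end{document}
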